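\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Fav}{F_{\mathrm{av}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{Global solutions of strongly confined magnetic Schr\"odinger equations for all energy-supercritical powers}
\author{Claude}
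\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the three-dimensional defocusing nonlinear Schr\"odinger equation in a strong magnetic field, for an arbitrary energy-supercritical power. We prove that all data in a weighted $H^2$ ball, of any prescribed radius, generate global solutions that scatter, provided that the constant field is strong enough and a suitable impurity potential is present. The impurity can be a Gaussian whose height does not depend on the field strength. Corresponding results hold for purely magnetic perturbations of the constant field, for quadratic-plus-quartic traps, and for a dense set of traps in every higher dimension. In these cases we also prove convergence to the averaged model uniformly on the whole time axis. The resonances that survive the perturbation conserve a quantity of higher order than the energy, and this makes the averaged model subcritical for every power.
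\end{abstract}

\section{Introduction}

\subsection{Derivation of the models}

We work in the strong confinement scaling of Frank, M\'ehats and Sparber \cite{FMS}. Write $(x,z)\in\R^2\times\R$ for the spatial variable, and start from
\[
i\partial_t\Psi=\tfrac12(-i\nabla+A^\ep)^2\Psi+U^\ep\Psi+\ep^{2\sigma}|\Psi|^{2\sigma}\Psi,
\]
where $A^\ep=\ep^{-1}(A(x/\ep),0)$ and $U^\ep=\ep^{-2}U(x/\ep)$. The magnetic field points in the $z$-direction and has strength of order $\ep^{-2}$. The function $\psi(t,x,z)=\ep\Psi(t,\ep x,z)$ solves
\begin{equation}\label{ep}
i\partial_t\psi=\frac1{\ep^2}\cH\psi-\frac12\partial_z^2\psi+F(\psi),\qquad F(\psi)=|\psi|^{2\sigma}\psi,\tag{$\ep$-NLS}
\end{equation}
with $\cH=\frac12(-i\nabla_x+A(x))^2+U(x)$. This equation is energy-supercritical when $\sigma>2$, which we assume throughout. The constant field corresponds to $A=\frac12x^\perp$, $x^\perp=(-x_2,x_1)$. If also $U=0$, then $\cH$ is the Landau Hamiltonian $\cH_0+L$, where
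\[
\cH_0=-\tfrac12\Delta_x+\tfrac18|x|^2,\qquad L=-\tfrac i2x^\perp\cdot\nabla_x .
\]
As $\ep\to+0$, the profile $e^{it\cH/\ep^2}\psi(t)$ is expected to follow the averaged model
\begin{equation}\label{lmt}
i\partial_t\phi=-\frac12\partial_z^2\phi+\Fav(\phi),\qquad
\Fav(u)=\lim_{T\to\infty}\frac1T\int_0^Te^{i\theta\cH}F(e^{-i\theta\cH}u)\,d\theta.\tag{L-NLS}
\end{equation}

\subsection{Previous results}

For the Landau Hamiltonian and $\sigma\in\N$, the limit was justified in \cite{FMS} for weighted $H^2$ data, on compact subintervals of the lifespan of $\phi$. Kawakami \cite{K1} treated the energy space. He showed that \eqref{lmt} is globally well-posed for $\sigma=1,2,3$ and that it is energy-critical for $\sigma=4$. On this basis he suggested that strong confinement should produce global solutions of \eqref{ep} for some energy-supercritical powers. In \cite{K2} he proved large data scattering for \eqref{lmt} when $2<\sigma<4$. For $\sigma>4$ the averaged model is itself supercritical, and we know of no global result for general large data for either equation.

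The defocusing sign alone does not give global existence. Without confinement, smooth solutions blow up in finite time for certain supercritical powers. This was proved by Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS} in dimensions five and higher, and by Buck, Carballeira, G\'omez-Serrano and Shi \cite{BCGS} in dimensions three and four. Large global solutions are known for special classes of data; see Beceanu, Deng, Soffer and Wu \cite{BDSW}.

Our approach has several antecedents. Deducing global regularity from the regularity of a resonant limit is the strategy of Babin, Mahalov and Nicolaenko \cite{BMN} and of Gallagher \cite{Ga} for rotating fluids. For NLS it appears in the large-scale profiles of Hani and Pausader \cite{HP}. Averaging over an arbitrary discrete spectrum goes back to Ben Abdallah, Castella and M\'ehats \cite{BCM}; see also Huang \cite{Hu} and Kuksin and Maiocchi \cite{KM}. The closest work in spirit is that of Gr\'ebert, Paturel and Thomann \cite{GPT}. They remove resonances from the cubic equation on $\R\times\T^d$ by a generic convolution potential, so that the resonant system conserves Sobolev norms, and they deduce global bounds for small data.

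\subsection{Main results}

For $k\in\N$ let
\[
\Sigma_0^k=\{u\in H^k:\ |x|^ku\in L^2\},\qquad \|u\|_{\Sigma_0^k}=\|u\|_{H^k}+\||x|^ku\|_{L^2}.
\]
No weight in $z$ is imposed. Solutions are continuous solutions of Duhamel's formula. A global solution $u$ \emph{scatters} in a space $X$ if there are $u_\pm\in X$ with $\|u(t)-S(t)u_\pm\|_X\to0$ as $t\to\pm\infty$, where $S(t)$ is the linear flow of the equation in question.

We call a real radial Schwartz function $f$ on $\R^2$ \emph{admissible} if the numbers
\begin{equation}\label{moments}
\int_{\R^2}f(x)|x|^{2l}e^{-|x|^2/2}\,dx,\qquad l=0,1,2,\dots,
\end{equation}
are linearly independent over $\Q$. The Gaussian $e^{-\pi|x|^2}$ is admissible. For any nonzero real radial Schwartz function $f$, the dilate $f(\cdot/\ell)$ is admissible for all but countably many $\ell>0$ (Lemma \ref{adm}).

\begin{thm}[Global solutions in a strong constant field]\label{main1}
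Let $\sigma>2$ be real, let $f$ be admissible, and let $R>0$. There exist $\Lambda_0,C>0$ with the following property. Suppose that $\ep>0$ and $\Lambda\in\R$ satisfy
\begin{equation}\label{range}
\Lambda_0\le|\Lambda|\le\frac1{\Lambda_0\ep^2}.
\end{equation}
Then for every $\psi_0$ with $\|\psi_0\|_{\Sigma_0^2}\le R$, the equation
\begin{equation}\label{imp}
i\partial_t\psi=\frac1{\ep^2}(\cH_0+L)\psi-\frac12\partial_z^2\psi+\Lambda f(x)\psi+|\psi|^{2\sigma}\psi,\qquad\psi(0)=\psi_0,
\end{equation}
has a unique global solution $\psi\in C(\R,\Sigma_0^2)$. It scatters in $\Sigma_0^2$, and
\[
\|\psi\|_{L^\infty(\R,\Sigma_0^2)}+\|\psi\|_{L^{2\sigma}(\R,L^\infty)}\le C.
\]
\end{thm}

In particular, we may fix $\Lambda=\Lambda_0$ and take any sufficiently small $\ep$. The impurity is then smaller than the spacing of the Landau levels by a factor $O(\ep^2)$.

In the next two theorems $\cH$ is independent of both $\ep$ and the size of the data. We consider three families, each with its own space of data $X\subset H^k(\R^3)$. In the first two, $f$ is admissible and $\tau\in\R$. In the third, $\tau>0$.
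\begin{align*}
&\text{(a)}\quad\cH_\tau=\cH_0+L+\tau f(x),&&k=2,\quad X=\Sigma_0^2;\\
&\text{(b)}\quad\cH_\tau=\tfrac12\big(-i\nabla_x+(\tfrac12+\tau f(x))x^\perp\big)^2,&&k=3,\quad X=\Sigma_0^3;\\
&\text{(c)}\quad\cH_\tau=\cH_0+L+\tau|x|^4,&&k=3,\quad X=\{u\in H^3:|x|^6u\in L^2\}.
\end{align*}
Family (b) has no electric potential, and its magnetic field tends uniformly to the constant field as $\tau\to0$.

\begin{thm}[Well-posedness and scattering of the limit equation]\label{main2}
For each of the families {\rm(a)--(c)} there is a countable set $\mathcal E$ such that the following holds for $\cH=\cH_\tau$, $\tau\notin\mathcal E$, and every real $\sigma>2$. The limit defining $\Fav(u)$ exists in $L^2$ for all $u\in X$. Equation \eqref{lmt} is globally well-posed in $X$, and all its solutions scatter in $X$.
\end{thm}

\begin{thm}[Global strong confinement limit]\label{main3}
Let $\cH$ and $\sigma$ be as in Theorem \ref{main2}, and let $R>0$. There exist $\ep_0,C>0$ such that, whenever $0<\ep\le\ep_0$ and $\|\psi_0\|_X\le R$, equation \eqref{ep} has a unique global solution $\psi^\ep\in C(\R,X)$ with data $\psi_0$. It scatters in $X$ and satisfies
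\[
\|\psi^\ep\|_{L^\infty(\R,X)}+\|\psi^\ep\|_{L^{2\sigma}(\R,L^\infty)}\le C.
\]
If $\phi$ solves \eqref{lmt} with the same data, then for every $s<k$,
\begin{equation}\label{conv}
\lim_{\ep\to+0}\ \sup_{\|\psi_0\|_X\le R}\ \sup_{t\in\R}\big\|e^{it\cH/\ep^2}\psi^\ep(t)-\phi(t)\big\|_{H^s}=0.
\end{equation}
\end{thm}

The number of confined directions and the radial symmetry of the trap are not essential. Below, $C_b^\infty$ denotes the real smooth functions that are bounded together with all their derivatives.

\begin{thm}[General traps in every dimension]\label{main4}
Let $d\ge2$ and $(x,z)\in\R^d\times\R$. There is $U_*\in C_b^\infty(\R^d)$ such that, for every $U\in C_b^\infty(\R^d)$ and all but countably many $\kappa\in\R$, the operator
\[
\cH=-\tfrac12\Delta_x+\tfrac18|x|^2+U+\kappa(U_*-U)
\]
satisfies the conclusions of Theorems \ref{main2} and \ref{main3}, with $k=d$ and $X=\Sigma_0^d$. Here $\sigma>2$ is either an integer or larger than $d/2$.
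\end{thm}

\begin{remark}
(i) The function $u(t,x,z)=\ep^{1/\sigma}\psi^\ep(\ep^2t,x,\ep z)$ solves \eqref{ep} with $\ep=1$. For fixed $\psi_0\ne0$, its data are small in $L^\infty$, but have size at least of order $\ep^{1/\sigma-1/2}\to\infty$ in every $\dot H^s$ with $0\le s\le k$. This includes the scaling-critical space. The nonlinearity survives in the limit \eqref{conv}, so these are not perturbations of linear solutions.

(ii) Theorems \ref{main1}--\ref{main3} remain true if $L$ is subtracted from the transverse Hamiltonian, because the proof starts by removing it. They therefore also cover harmonic traps with an impurity, and quadratic-plus-quartic traps, with no magnetic field.

(iii) We do not treat the unperturbed Landau Hamiltonian: $\Lambda=0$ is excluded by \eqref{range}, and $\tau=0$ belongs to $\mathcal E$ in cases (a) and (b). We also take the longitudinal potential of \cite{FMS,K1} to be zero, and we do not estimate $\Lambda_0$ or $\ep_0$.
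\end{remark}

We now describe the idea. The barrier $\sigma=4$ in \cite{K1} arises because the conservation laws control one derivative in $z$ and one in $x$. Two derivatives in $x$ would make every power subcritical. The eigenfunctions of $\cH_0$ are labelled by a level $N$ and an angular momentum $m$, and the resonances of $\cH_0$ conserve $N$. We show that a resonance which persists to first order under an admissible impurity must also conserve
\[
3N^2-m^2+1\simeq N^2 .
\]
This gives the missing derivative. We do not need to remove all resonances, and no Diophantine condition is used. An interaction Morawetz estimate in $z$ then yields space-time bounds for the averaged model. These bounds are strong enough to carry the averaging argument over the whole time axis.

\medskip
\textbf{Organization of the paper.} Section \ref{Pre} sets up an abstract class of averaged equations and derives their conservation laws. Section \ref{Wp} proves that they scatter. Section \ref{Sl} compares them with the original equation. Section \ref{Pf} analyzes the resonances and proves Theorems \ref{main1}--\ref{main4}. Section \ref{Ap} contains the computations for the harmonic oscillator.

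\section{Preliminaries}\label{Pre}

\subsection{Notation}

In Sections \ref{Pre}--\ref{Sl} we fix integers $k\ge d\ge2$, a number $a\in\{1,2\}$, and $\sigma>2$ such that $2\sigma>k$ or $\sigma\in\N$. The transverse variable $x$ lies in $\R^d$. Inner products are linear in the first entry.

Let $(e_p)_{p\in I}$ be an orthonormal basis of $L^2(\R^d)$, and write $u_p=\langle u,e_p\rangle_{L^2_x}$. Let $\lambda_p\ge1$ be numbers such that $\{p:\lambda_p\le M\}$ is finite for every $M$, and put
\[
\|u\|_{B^s}^2=\sum_{p}\lambda_p^s|u_p|^2 .
\]
We assume that for some $C_0\ge1$,
\begin{equation}\label{B}
C_0^{-1}\|u\|_{B^j}\le\|u\|_{H^j(\R^d)}+\|\langle x\rangle^{aj}u\|_{L^2(\R^d)}\le C_0\|u\|_{B^j},\qquad j=1,\dots,k.
\end{equation}
Constants in these three sections may depend on $d,k,a,\sigma$ and $C_0$, but not otherwise on the basis. For functions of $(x,z)$ we use
\[
\|u\|_X^2=\|u\|_{L^2_zB^k}^2+\|\partial_z^ku\|_{L^2}^2,\qquad
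\|u\|_Y^2=\|u\|_{L^2_zB^d}^2+\|\partial_zu\|_{L^2}^2 .
\]
By \eqref{B}, $\|u\|_X\simeq\|u\|_{H^k(\R^{d+1})}+\|\langle x\rangle^{ak}u\|_{L^2}$.

Fix $\alpha$ with $\max\{\frac14,\frac12-\frac1\sigma\}<\alpha<\frac12$, and set $\beta_1=d(1-\alpha)>d/2$. For $\vartheta\in(0,1)$ define $\beta$ and $q$ by
\begin{equation}\label{exps}
\beta=(1-\vartheta)\beta_1,\qquad\frac1{2\sigma}=\frac{1-\vartheta}q+\frac\vartheta6 .
\end{equation}
Since $q\to2\sigma$ as $\vartheta\to0$, we can fix $\vartheta$ so small that $\beta>d/2$, $4<q<\infty$ and $\alpha>\frac12-\frac2q$. We also fix $q_0\in(4,2\sigma)$; then $\alpha>\frac12-\frac2{q_0}$. For an interval $J$ we write
\[
\|u\|_*=\|u\|_{L^\infty_zB^\beta},\qquad Z(u,J)=\int_J\|u(t)\|_*^{2\sigma}\,dt .
\]

A real sequence $b=(b_p)_{p\in I}$ is identified with the self-adjoint operator $e_p\mapsto b_pe_p$. We put $S_b(t)=e^{-itb}e^{it\partial_z^2/2}$, which is a unitary group on $X$ and on $Y$.

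Let $\T^I$ be the compact group of sequences $\om$ with $|\om_p|=1$. It acts by $g_\om u=\sum\om_pu_pe_p$. This action is strongly continuous on $X$ and on $B^s$, and it preserves the norms of $B^s$, $X$, $Y$, as well as $\|\cdot\|_*$. Let $\Z^{(I)}$ be the group of finitely supported integer sequences. For $n\in\Z^{(I)}$ put $\om^n=\prod\om_p^{n_p}$ and $n\cdot b=\sum n_pb_p$.

For a subgroup $\Gamma\subset\Z^{(I)}$, we write $b\perp\Gamma$ if $n\cdot b=0$ for all $n\in\Gamma$, and we set
\[
G_\Gamma=\{\om\in\T^I:\om^n=1\text{ for all }n\in\Gamma\}.
\]
If $b\perp\Gamma$, then $(e^{i\theta b_p})_p\in G_\Gamma$ for every $\theta\in\R$. All integrals over compact groups are taken with respect to normalized Haar measure. By Pontryagin duality, $\int_{G_\Gamma}\om^nd\om$ equals $1$ if $n\in\Gamma$, and $0$ otherwise. Define
\[
F_\Gamma(u)=\int_{G_\Gamma}g_\om^{-1}F(g_\om u)\,d\om,\qquad
F_n(u)=\int_{\T^I}\om^{-n}g_\om^{-1}F(g_\om u)\,d\om .
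\]
These maps act pointwise in $z$. By the invariance of Haar measure,
\begin{equation}\label{equiv}
F_\Gamma(g_\om u)=g_\om F_\Gamma(u)\quad(\om\in G_\Gamma),\qquad F_n(g_\om u)=\om^ng_\om F_n(u)\quad(\om\in\T^I).
\end{equation}
We shall study
\begin{equation}\label{G}
i\partial_t\phi=b\phi-\tfrac12\partial_z^2\phi+F_\Gamma(\phi).
\end{equation}
For $\Gamma=\Z^{(I)}$ the group $G_\Gamma$ is trivial and $F_\Gamma=F$. Thus \eqref{G} includes the equation without averaging.

\subsection{Basic estimates}

\begin{lemma}\label{emb}
There is $\gamma\in(0,1)$ such that
\[
\|u\|_{L^\infty}\lesssim\|u\|_*\lesssim\|u\|_{L^2}^\gamma\|u\|_X^{1-\gamma},\qquad
\|u\|_{H^\alpha_zB^{\beta_1}}\lesssim\|u\|_Y\lesssim\|u\|_X .
\]
\end{lemma}

\begin{proof}
Interpolation in \eqref{B} gives $B^\beta\subset H^\beta(\R^d)\subset L^\infty(\R^d)$. Since $\beta<3d/4\le k-\frac12$, we can choose $s>\frac12$ with $s+\beta<k$. Let $\zeta$ be the variable dual to $z$. We have $\|u\|_*\lesssim\|u\|_{H^s_zB^\beta}$ and $\langle\zeta\rangle^{2s}\lambda_p^\beta\le(\lambda_p+\zeta^2)^{s+\beta}$. H\"older's inequality gives the second bound, with $\gamma=1-(s+\beta)/k$. The remaining bounds follow from
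\[
\langle\zeta\rangle^{2\alpha}\lambda_p^{d(1-\alpha)}\le\langle\zeta\rangle^2+\lambda_p^d\lesssim\zeta^{2k}+\lambda_p^k.\qedhere
\]
\end{proof}

\begin{lemma}\label{nl}
Let $\mathcal F$ be one of the maps $F,F_\Gamma,F_n$, and let $W$ be one of the spaces $X$, $Y$, $L^2_zB^1$, $H^2_zL^2_x$. For $u,v\in X$,
\begin{align}
\|\mathcal F(u)\|_W&\lesssim\|u\|_*^{2\sigma}\|u\|_W,\label{tame}\\
\|\mathcal F(u)-\mathcal F(v)\|_{L^2}&\lesssim(\|u\|_*^{2\sigma}+\|v\|_*^{2\sigma})\|u-v\|_{L^2}.\label{diff}
\end{align}
Moreover, $\mathcal F$ is Lipschitz on bounded subsets of $X$ and of $B^k$. All constants are independent of $\Gamma$ and $n$.
\end{lemma}

\begin{proof}
Since $g_\om$ preserves all the norms involved, it suffices to treat $F$. The function $F$ is of class $C^{k+1}$ on $\mathbb C\cong\R^2$ and is homogeneous of degree $2\sigma+1$. The chain rule and the Gagliardo--Nirenberg inequality
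\[
\|\nabla^lu\|_{L^{2j/l}}\lesssim\|u\|_{L^\infty}^{1-l/j}\|\nabla^ju\|_{L^2}^{l/j}\qquad(1\le l\le j)
\]
give Moser's estimate $\|F(u)\|_{H^j}\lesssim\|u\|_{L^\infty}^{2\sigma}\|u\|_{H^j}$ for $j\le k$. Apply it in $x$ for fixed $z$, or in $z$ for fixed $x$. The weights in \eqref{B} are handled by $|F(u)|\le\|u\|_{L^\infty}^{2\sigma}|u|$. Together with Lemma \ref{emb}, this proves \eqref{tame}. The bound \eqref{diff} follows from the corresponding pointwise inequality.

For the last assertion write $F(u)-F(v)=\int_0^1F'(v+s(u-v))(u-v)\,ds$. Then use Moser's estimate for $F'$, and the fact that $H^k(\R^d)$ and $H^k(\R^{d+1})$ are algebras.
\end{proof}

The next lemma uses dispersion in $z$ only, as is customary on product spaces; compare \cite{TV}.

\begin{lemma}[Strichartz estimate]\label{St}
Let $r\in\{q,q_0\}$, $t_0\in J$, and
\[
u(t)=S_b(t-t_0)u_0-i\int_{t_0}^tS_b(t-s)h(s)\,ds.
\]
Then, uniformly in $b$ and $J$,
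\[
\|u\|_{L^r(J,L^\infty_zB^{\beta_1})}\lesssim\|u_0\|_Y+\|h\|_{L^1(J,Y)} .
\]
\end{lemma}

\begin{proof}
Let $1/\tilde r=\frac12-\frac2r$. Since $\alpha>1/\tilde r$, the one-dimensional $L^r_tL^{\tilde r}_z$ Strichartz estimate and the Sobolev embedding give $\|e^{it\partial_z^2/2}v\|_{L^r_tL^\infty_z}\lesssim\|v\|_{H^\alpha}$ for scalar $v$. Take the $L^{r/2}_t$ norm in
\[
\|S_b(t)u_0\|_{L^\infty_zB^{\beta_1}}^2\le\sum_p\lambda_p^{\beta_1}\|e^{it\partial_z^2/2}(u_0)_p\|_{L^\infty_z}^2
\]
and use Lemma \ref{emb}. This proves the case $h=0$. The general case follows by Minkowski's inequality.
\end{proof}

\begin{lemma}[Local theory]\label{loc}
For every $b$ and $\Gamma$, equation \eqref{G} is locally well-posed in $X$. Let $\phi$ be a solution on $J\ni0$ with $\|\phi(0)\|_X\le R$ and $Z(\phi,J)\le Z_0$. Then
\begin{equation}\label{locb}
\|\phi\|_{L^\infty(J,X)}+\|F_\Gamma(\phi)\|_{L^1(J,X)}+\|\phi\|_{L^{q_0}(J,L^\infty_zB^\beta)}\le C(R,Z_0).
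\end{equation}
If $Z$ is finite on the maximal interval of existence, then $\phi$ is global and scatters in $X$.
\end{lemma}

\begin{proof}
By Lemma \ref{nl}, the contraction principle gives a solution for a time that depends only on $\|\phi(0)\|_X$. By \eqref{tame} and Gronwall's inequality, $\|\phi(t)\|_X\le Re^{CZ_0}$ on $J$. The other two bounds follow from \eqref{tame} and Lemma \ref{St}. A bounded $X$ norm allows continuation. Finally, if $F_\Gamma(\phi)\in L^1(\R,X)$, then $S_b(-t)\phi(t)$ converges in $X$ as $t\to\pm\infty$.
\end{proof}

\begin{remark}
For $\mathcal F=F$, the estimate \eqref{tame} holds with $\|u\|_{L^\infty}$ in place of $\|u\|_*$. If $\sigma\in\N$, the $L^{2\sigma}_tL^\infty$ bounds of Section 1 therefore propagate higher regularity by the same Gronwall argument. In particular, Schwartz data then give smooth global solutions.
\end{remark}

\subsection{Conservation}

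\begin{definition}\label{coer}
Let $D\ge0$. The pair $(b,\Gamma)$ is \emph{$D$-coercive} if the following two conditions hold.
\begin{enumerate}
\item There is a real sequence $w\perp\Gamma$ with $C_0^{-1}\lambda_p^d\le w_p\le C_0\lambda_p^k$.
\item There is a decomposition $b=\nu+\delta$ into real sequences, with $\nu\perp\Gamma$ and $\sup_p|\delta_p|\le D$.
\end{enumerate}
\end{definition}

No bound on $\nu$ is required. For $u\in B^k$ put
\[
P(u)=\frac1{\sigma+1}\int_{G_\Gamma}\|g_\om u\|_{L^{2\sigma+2}_x}^{2\sigma+2}\,d\om\ge0 .
\]
This functional is $G_\Gamma$-invariant, and
\begin{equation}\label{dP}
P'(u)h=2\Re\langle F_\Gamma(u),h\rangle_{L^2_x},\qquad\langle F_\Gamma(u),u\rangle_{L^2_x}=(\sigma+1)P(u).
\end{equation}

\begin{lemma}\label{cons}
Let $(b,\Gamma)$ be $D$-coercive, and let $\phi\in C(J,X)$ solve \eqref{G}. Then $\|\phi\|_{L^2}$ and
\[
K_w[\phi]=\sum_pw_p\|\phi_p\|_{L^2_z}^2,\qquad
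E[\phi]=\frac12\|\partial_z\phi\|_{L^2}^2+\langle\delta\phi,\phi\rangle_{L^2}+\int_\R P(\phi)\,dz
\]
are conserved. Consequently, if $0\in J$ and $\|\phi(0)\|_X\le R$, then
\begin{equation}\label{Yb}
\sup_{t\in J}\|\phi(t)\|_Y\le A(R,D).
\end{equation}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{noether}
\Im\sum_pw_p\,F_\Gamma(u)_p\,\overline{u_p}=0\qquad(u\in B^k).
\end{equation}
Since $w\perp\Gamma$, the function $\theta\mapsto P(e^{i\theta w}u)$ is constant. If $u$ has finitely many nonzero coefficients, differentiation at $\theta=0$ and \eqref{dP} give \eqref{noether}. The left side of \eqref{noether} is continuous on $B^k$, by Lemma \ref{nl} and $w_p\le C_0\lambda_p^k$. So the identity extends by density.

The function $S_b(-t)\phi(t)$ belongs to $C^1(J,X)$, and $K_w$ is a bounded quadratic form on $X$ that is invariant under $S_b$. Hence
\[
\frac d{dt}K_w[\phi]=2\int_\R\Im\sum_pw_pF_\Gamma(\phi)_p\overline{\phi_p}\,dz=0.
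\]
The mass is treated in the same way, using \eqref{dP}.

Next let $v=e^{it\nu}\phi$. Since $\nu\perp\Gamma$, \eqref{equiv} gives
\begin{equation}\label{v}
i\partial_tv=\delta v-\tfrac12\partial_z^2v+F_\Gamma(v),\qquad v\in C(J,X)\cap C^1(J,L^2).
\end{equation}
We have $E[\phi]=E[v]$, and $\frac d{dt}E[v]=2\Re\langle i\partial_tv,\partial_tv\rangle=0$.

Finally, $\|\phi\|_{L^2_zB^d}^2\le C_0K_w[\phi]\le C_0^2R^2$. Since $P\ge0$, we also have
\[
\tfrac12\|\partial_z\phi\|_{L^2}^2\le E[\phi(0)]+DR^2\lesssim(1+D)R^2+R^{2\sigma+2}.
\]
This proves \eqref{Yb}.
\end{proof}

\section{Well-posedness and scattering of the averaged equations}\label{Wp}

We first adapt the one-dimensional interaction Morawetz estimate of Planchon and Vega \cite{PV} and of Colliander, Grillakis and Tzirakis \cite{CGT} to \eqref{G}.

\begin{lemma}\label{Mor}
Under the assumptions of Lemma \ref{cons},
\[
\int_J\|\phi(t)\|_{L^\infty_zL^2_x}^6\,dt\lesssim\|\phi\|_{L^2}^5\sup_{t\in J}\|\partial_z\phi(t)\|_{L^2}.
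\]
\end{lemma}

\begin{proof}
It suffices to prove this for the solution $v$ of \eqref{v}. In this proof, norms and inner products without a subscript are those of $L^2_x$. Put
\[
\rho=\|v\|^2,\qquad\cJ=\Im\langle v_z,v\rangle,\qquad \Theta=\|v_z\|^2+\sigma P(v)-\tfrac14\rho_{zz}.
\]
These functions belong to $C(J,L^1_z)$. From \eqref{v} and \eqref{dP} we get $\rho_t=-\cJ_z$ and
\begin{align*}
\Im\langle v_t,v\rangle&=\tfrac14\rho_{zz}-\tfrac12\|v_z\|^2-\langle\delta v,v\rangle-(\sigma+1)P(v),\\
2\Im\langle v_t,v_z\rangle&=\partial_z\big(\tfrac12\|v_z\|^2-\langle\delta v,v\rangle-P(v)\big).
\end{align*}
Hence, for time-independent $\chi\in W^{1,\infty}(\R)$,
\[
\frac d{dt}\int\chi\cJ\,dz=-\int\chi_z\Im\langle v_t,v\rangle\,dz-2\int\chi\Im\langle v_t,v_z\rangle\,dz=\int\chi_z\Theta\,dz .
\]
Now take $\chi(t,z)=\int\operatorname{sgn}(z-z')\rho(t,z')\,dz'$. Then $\chi\in C(J,W^{1,\infty})\cap C^1(J,L^\infty)$, with $\chi_z=2\rho$ and $\chi_t=-2\cJ$. Thus $\mathcal M=\int\chi\cJ\,dz$ satisfies
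\[
\mathcal M'=2\int\Big(\rho\|v_z\|^2-\cJ^2+\sigma\rho P(v)+\frac14\rho_z^2\Big)dz\ge\frac12\int\rho_z^2\,dz,
\]
because $\cJ^2\le\rho\|v_z\|^2$. Also $|\mathcal M|\le\|v\|_{L^2}^3\|v_z\|_{L^2}$. Integrate in time and use $\|\rho\|_{L^\infty}^3\lesssim\|\rho\|_{L^1}\|\rho_z\|_{L^2}^2$.
\end{proof}

\begin{prop}\label{avg}
Let $(b,\Gamma)$ be $D$-coercive and $\|\phi(0)\|_X\le R$. Then the solution of \eqref{G} is global, scatters in $X$, and satisfies
\begin{equation}\label{avgb}
Z(\phi,\R)+\|\phi\|_{L^\infty(\R,X)}+\|\phi\|_{L^{q_0}(\R,L^\infty_zB^\beta)}\le C(R,D).
\end{equation}
\end{prop}

\begin{proof}
Let $A=A(R,D)$ be as in \eqref{Yb}. Consider an interval $[t_0,t_1]$ of existence on which $\|\phi\|_{L^6_tL^\infty_zL^2_x}\le\eta$, and write $\zeta(t)=Z(\phi,[t_0,t])$. Lemma \ref{St} and \eqref{tame} with $W=Y$ give
\[
\|\phi\|_{L^q([t_0,t],L^\infty_zB^{\beta_1})}\le CA(1+\zeta(t)).
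\]
Since $\|u\|_{B^\beta}\le\|u\|_{B^{\beta_1}}^{1-\vartheta}\|u\|_{L^2_x}^\vartheta$, H\"older's inequality and \eqref{exps} yield
\[
\zeta(t)^{1/(2\sigma)}\le\big(CA(1+\zeta(t))\big)^{1-\vartheta}\eta^\vartheta .
\]
Choose $\eta=\eta(R,D)$ so that $(2CA)^{1-\vartheta}\eta^\vartheta=\frac12$. The continuous function $\zeta$ starts at $0$ and cannot take the value $1$. Hence $\zeta(t_1)<1$.

By Lemma \ref{Mor} and \eqref{Yb}, every compact interval of existence is a union of at most $C(R,D)$ intervals of this kind. So $Z\le C(R,D)$ on the maximal interval, and Lemma \ref{loc} completes the proof.
\end{proof}

\section{Strong confinement limit}\label{Sl}

We now compare \eqref{G} with
\begin{equation}\label{true}
i\partial_t\psi=b\psi-\tfrac12\partial_z^2\psi+F(\psi).
\end{equation}
The point of the next statement is that only finitely many frequencies $n\cdot b$ need to be large, and that the list of these frequencies does not depend on $b$ or $\Gamma$.

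\begin{prop}\label{key}
Let $R,\eta>0$ and $D\ge0$. There exist a finite set $\cN\subset\Z^{(I)}$ and $\Omega>0$, depending only on $R,D,\eta,(\lambda_p)$ and the fixed constants, with the following property. Suppose that $(b,\Gamma)$ is $D$-coercive and
\begin{equation}\label{nonres}
|n\cdot b|\ge\Omega\qquad\text{for all }n\in\cN\setminus\Gamma.
\end{equation}
Then for $\|\psi_0\|_X\le R$, the solution of \eqref{true} with data $\psi_0$ is global and scatters in $X$. It satisfies
\[
Z(\psi,\R)+\|\psi\|_{L^\infty(\R,X)}\le C(R,D),\qquad\|\psi-\phi\|_{L^\infty(\R,L^2)}\le\eta,
\]
where $\phi$ solves \eqref{G} with the same data.
\end{prop}

\subsection{The oscillatory error}

\begin{lemma}\label{fejer}
For every $\eta'>0$ there exist a finite set $\cN\subset\Z^{(I)}$ and numbers $c_n\in[0,1]$, depending only on $\eta'$, $(\lambda_p)$ and the fixed constants, such that for every subgroup $\Gamma$ and every $u\in X$,
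\begin{equation}\label{fej}
\Big\|F_\Gamma(u)-\sum_{n\in\cN\cap\Gamma}c_nF_n(u)\Big\|_{L^2}\le\eta'\|u\|_*^{2\sigma}\|u\|_X .
\end{equation}
\end{lemma}

\begin{proof}
Let $I_M=\{p:\lambda_p\le M\}$ and $d_M(\om)=\max_{p\in I_M}|\om_p-1|+2M^{-1/2}$. Then
\[
\|(g_\om^{\pm1}-1)u\|_{L^2}\le d_M(\om)\|u\|_{L^2_zB^1}.
\]
By Lemma \ref{nl},
\begin{align*}
\|g_\om^{-1}F(g_\om u)-F(u)\|_{L^2}&\le\|F(g_\om u)-F(u)\|_{L^2}+\|(g_\om^{-1}-1)F(u)\|_{L^2}\\
&\le Cd_M(\om)\|u\|_*^{2\sigma}\|u\|_X .
\end{align*}
Let $\varkappa(\om)=\sum_{n\in\cN}c_n\om^{-n}$ be the product of the Fej\'er kernels of order $M'$ in the variables $\om_p$, $p\in I_M$. It is nonnegative and has integral $1$, and $0\le c_n\le1$. Choosing first $M$ and then $M'$ large, we obtain $C\int\varkappa\,d_M\,d\om\le\eta'$. Integrating the previous inequality against $\varkappa$ proves \eqref{fej} for $\Gamma=\Z^{(I)}$.

For general $\Gamma$, apply this case to $g_\om u$, act by $g_\om^{-1}$, and integrate over $\om\in G_\Gamma$. By \eqref{equiv}, the term $F_n(u)$ is multiplied by $\int_{G_\Gamma}\om^nd\om$, which selects $n\in\Gamma$.
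\end{proof}

\begin{lemma}\label{osc}
Let $\phi$ be as in Proposition \ref{avg}. If $n\cdot b\ne0$, then
\[
\sup_{t\in\R}\Big\|\int_0^tS_b(-s)F_n(\phi(s))\,ds\Big\|_{L^2}\le\frac{C(R,D)}{|n\cdot b|}.
\]
\end{lemma}

\begin{proof}
Put $u(t)=e^{itb}\phi(t)$. Then $\|u\|_*=\|\phi\|_*$, $\|u\|_X=\|\phi\|_X$, and
\[
i\partial_tu=-\tfrac12\partial_z^2u+e^{itb}F_\Gamma(\phi).
\]
Thus $u\in C^1(\R,L^2)$ and $\|\partial_tu\|_{L^2}\le C(R,D)$. By \eqref{equiv},
\[
S_b(-s)F_n(\phi(s))=e^{-is\,n\cdot b}h(s),\qquad h(s)=e^{-is\partial_z^2/2}F_n(u(s)).
\]
By \eqref{diff} and \eqref{tame} with $W=H^2_zL^2_x$, the function $h$ is Lipschitz with values in $L^2$. The same estimates give $\|h\|_{L^2}\le C(R,D)$ and, for almost every $s$,
\[
\|h'(s)\|_{L^2}\lesssim\|u(s)\|_*^{2\sigma}\big(\|u(s)\|_X+\|\partial_tu(s)\|_{L^2}\big)\le C(R,D)\|\phi(s)\|_*^{2\sigma}.
\]
Hence $\|h'\|_{L^1(\R,L^2)}\le C(R,D)$ by \eqref{avgb}. An integration by parts in $s$ gives the claim.
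\end{proof}

\subsection{Proof of Proposition \ref{key}}

In this proof $C_1$ denotes various constants that depend only on $R$, $D$ and the fixed constants. Let $\eta'>0$, and take $\cN$ from Lemma \ref{fejer}. Apply \eqref{fej} to both $F$ and $F_\Gamma$. By \eqref{avgb}, Lemma \ref{osc} and \eqref{nonres},
\begin{equation}\label{err}
\mathsf e:=\sup_{t\in\R}\Big\|\int_0^tS_b(-s)(F-F_\Gamma)(\phi(s))\,ds\Big\|_{L^2}\le C_1\Big(\eta'+\frac{\#\cN}\Omega\Big).
\end{equation}

Let $z_0=z_0(R,D)$ be the bound for $Z(\phi,\R)^{1/(2\sigma)}$ given by \eqref{avgb}. Suppose that $\psi$ exists on $J=[0,T]$ and that
\begin{equation}\label{boot}
Z(\psi,J)^{1/(2\sigma)}\le z_0+1 .
\end{equation}
By \eqref{locb} and \eqref{avgb}, both $\psi$ and $\phi$ are bounded by $C_1$ in $L^\infty(J,X)$ and in $L^{q_0}(J,L^\infty_zB^\beta)$. Subtracting the two Duhamel formulas and using \eqref{diff}, we get
\[
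\|\psi(t)-\phi(t)\|_{L^2}\le\mathsf e+C\int_0^t\big(\|\psi\|_*^{2\sigma}+\|\phi\|_*^{2\sigma}\big)\|\psi-\phi\|_{L^2}\,ds .
\]
Gronwall's inequality gives $\|\psi-\phi\|_{L^\infty(J,L^2)}\le C_1\mathsf e$. Lemma \ref{emb} then gives $\sup_J\|\psi-\phi\|_*\le C_1\mathsf e^\gamma$. Since $q_0<2\sigma$,
\[
Z(\psi-\phi,J)\le\sup_J\|\psi-\phi\|_*^{2\sigma-q_0}\int_J\|\psi-\phi\|_*^{q_0}\,dt\le C_1\mathsf e^{\gamma(2\sigma-q_0)} .
\]

The constants $C_1$ do not depend on $T$, $\eta'$ or $\Omega$. By \eqref{err}, we can choose first $\eta'$ and then $\Omega$ so that $C_1\mathsf e\le\eta$ and $Z(\psi-\phi,J)^{1/(2\sigma)}\le\frac12$. Then \eqref{boot} improves to $Z(\psi,J)^{1/(2\sigma)}\le z_0+\frac12$. By continuity, \eqref{boot} holds up to the maximal time of existence. Negative times are treated identically, and Lemma \ref{loc} finishes the proof. \qed

\section{Proof of the main theorems}\label{Pf}

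\subsection{Resonances of the transverse operators}

Let $d=2$, let $\cH_\tau$ be one of the families (a)--(c), and put $\cK_\tau=\cH_\tau-L$. Explicitly, $\cK_\tau-\cH_0$ equals
\[
\text{(a)}\ \ \tau f,\qquad\text{(b)}\ \ \tau f\,\big(2L+\tfrac12|x|^2\big)+\tfrac12\tau^2f^2|x|^2,\qquad\text{(c)}\ \ \tau|x|^4 .
\]
The operators $e^{i\theta L}$ are rotations of the $x$-plane. They commute with $F$ and $\cK_\tau$, and they are uniformly bounded on the spaces in Section 1. So the substitution $\psi\mapsto e^{itL/\ep^2}\psi$ replaces $\cH_\tau$ by $\cK_\tau$ in \eqref{ep}. It changes neither $\Fav$ nor the profile in \eqref{conv}. We work with $\cK_\tau$ from now on.

Let $I=\{p=(j,m):j\ge0,\ m\in\Z\}$ and $N=N_p=2j+|m|+1$. On the sector of functions $u(r)e^{im\varphi}$, where $L=m/2$, the operator $\cK_\tau$ is a Sturm--Liouville operator with compact resolvent and simple eigenvalues
\[
\mu_{0,m}(\tau)<\mu_{1,m}(\tau)<\cdots,\qquad\mu_p(0)=N_p/2 .
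\]
We denote the normalized eigenfunctions by $e_p(\tau)$. By analytic perturbation theory \cite[Chapter VII]{Kato}, each $\mu_p$ is real-analytic on $\R$ in cases (a) and (b), and on $(0,\infty)$ in case (c).

\begin{lemma}\label{norms}
In cases {\rm(a)} and {\rm(b)}, the basis $(e_p(\tau))$ satisfies \eqref{B} for every $k$, with $a=1$ and $\lambda_p=N_p$. The constant $C_0$ is locally uniform in $\tau$. In case {\rm(c)}, \eqref{B} holds for every $k$ with $a=2$ and $\lambda_p=2\mu_p(\tau)$, and
\[
N_p\le\lambda_p\lesssim_\tau N_p^{4/3}.
\]
\end{lemma}

\begin{proof}
We use the following norm equivalence; see \cite[Lemma 2.4]{YZ} and \cite[Theorem 2.1]{BCM}. If $W=\frac18|x|^2$ and $a=1$, or if $W=\frac18|x|^2+\tau|x|^4$ with $\tau>0$ and $a=2$, then
\begin{equation}\label{YZ}
\|(-\tfrac12\Delta+W)^{s/2}u\|_{L^2}\simeq\|u\|_{H^s}+\|\langle x\rangle^{as}u\|_{L^2}\qquad(s\ge0).
\end{equation}

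Let $\Sigma^l_x$ be the domain of $\cH_0^{l/2}$. In cases (a) and (b), $\cK_\tau-\cH_0$ maps $\Sigma^{l+1}_x$ boundedly to $\Sigma^l_x$ for every integer $l\ge0$. Hence $(\cK_\tau-\cH_0)(\cH_0+c)^{-1}$ has norm $O(c^{-1/2})$ on $\Sigma_x^l$ for $l\le k$. For large $c$, it follows that $\cK_\tau+c$ is an isomorphism from $\Sigma_x^{l+2}$ to $\Sigma_x^l$. Likewise, as quadratic forms,
\[
\tfrac12(\cH_0+c)\le\cK_\tau+c\le2(\cH_0+c).
\]
These two facts give $\|(\cK_\tau+c)^{l/2}u\|_{L^2}\simeq\|u\|_{\Sigma_x^l}$ for $l\le k$. The min-max principle in each sector gives $\mu_p(\tau)+c\simeq N_p$. This proves \eqref{B}.

In case (c), \eqref{B} is \eqref{YZ}, and $\lambda_p\ge N_p$ because $\cK_\tau\ge\cH_0$. A unit vector $u$ in the span of $e_{0,m}(0),\dots,e_{j,m}(0)$ satisfies $\|\nabla u\|^2+\||x|u\|^2\lesssim N$ and $\||x|^2u\|^2\lesssim N^2$. Apply the min-max principle to the functions $u(sx)$ with $s=N^{1/6}$. This gives $\mu_p(\tau)\lesssim s^2N+s^{-4}N^2\lesssim N^{4/3}$.
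\end{proof}

The next lemma produces the higher-order conservation law.

\begin{lemma}\label{weight}
Define, in the three cases,
\begin{align*}
&\text{\rm(a)}\quad w_p=3N^2-m^2+1,\\
&\text{\rm(b)}\quad w_p=(N+m)(5N^2-2mN-m^2)+7N+m,\\
&\text{\rm(c)}\quad w_p=N(17N^2-9m^2+19).
\end{align*}
If $n\in\Z^{(I)}$ and $n\cdot\mu(\tau)$ vanishes identically in $\tau$, then $n\cdot w=0$. In cases {\rm(a)} and {\rm(b)}, it suffices that $n\cdot\mu'(0)=0$. Moreover $\lambda_p^2\lesssim w_p\lesssim\lambda_p^k$, where $k=2$ in case {\rm(a)} and $k=3$ in cases {\rm(b)} and {\rm(c)}.
\end{lemma}

\begin{proof}
Put $y=|x|^2/2$. By Section \ref{Ap}, $|e_p(0)|^2=\frac1{2\pi}\Pi_p(y)e^{-y}$, where $\Pi_p$ is a polynomial with \emph{rational} coefficients.

In case (a), first-order perturbation theory gives
\[
n\cdot\mu'(0)=\frac1{2\pi}\int_{\R^2}f(x)\Pi(y)e^{-y}\,dx,\qquad\Pi=\sum_pn_p\Pi_p\in\Q[y].
\]
The integral is a rational combination of the numbers \eqref{moments}. Since $f$ is admissible, it vanishes only if $\Pi=0$. In that case \eqref{mom} gives
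\[
0=\int_0^\infty y^2\Pi(y)e^{-y}\,dy=\tfrac12\,n\cdot w .
\]

In case (b) the same formula for $n\cdot\mu'(0)$ holds with $\Pi=\sum_pn_p(m_p+y)\Pi_p$, where $m_p$ is the second component of $p$. So $\Pi=0$ again. By \eqref{mom},
\[
2\int_0^\infty y^2(m+y)\Pi_pe^{-y}\,dy=m(3N^2-m^2+1)+N(5N^2-3m^2+7)=w_p,
\]
and hence $n\cdot w=0$.

In case (c), \eqref{RS} shows that $-8w_p$ is the coefficient of $\tau^2$ in the expansion of $\mu_p(\tau)$ as $\tau\to+0$. So $n\cdot\mu\equiv0$ implies $n\cdot w=0$.

Finally, $|m|\le N-1$. This gives $2N^2\le w_p\le4N^2$ in case (a), $2N^2\le w_p\le20N^3$ in case (b), and $8N^3\le w_p\le36N^3$ in case (c). The last assertion now follows from Lemma \ref{norms}.
\end{proof}

\subsection{Proof of Theorems \ref{main2} and \ref{main3}}\label{23}

Let $\Gamma=\{n\in\Z^{(I)}:n\cdot\mu\equiv0\}$. Let $\mathcal E$ be the union of the zero sets of the functions $\tau\mapsto n\cdot\mu(\tau)$ with $n\notin\Gamma$. By analyticity, $\mathcal E$ is countable. Fix $\tau\notin\mathcal E$ and write $\mu=\mu(\tau)$. Then
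\begin{equation}\label{Gam}
\Gamma=\{n:n\cdot\mu=0\}.
\end{equation}
By Lemmas \ref{norms} and \ref{weight}, the setting of Section \ref{Pre} applies, and the space $X$ defined there is the space $X$ of the theorems. The pairs $(0,\Gamma)$ and $(\mu/\ep^2,\Gamma)$ are both $0$-coercive.

By \eqref{equiv},
\[
e^{i\theta\mu}F_n(e^{-i\theta\mu}u)=e^{-i\theta\,n\cdot\mu}F_n(u).
\]
By \eqref{Gam}, the mean value of this function of $\theta$ is $F_n(u)$ if $n\in\Gamma$, and $0$ otherwise. Apply Lemma \ref{fejer} to $F(e^{-i\theta\mu}u)$ and to $F_\Gamma(u)$, and let $\eta'\to0$. We find that the limit defining $\Fav(u)$ exists in $L^2$ and equals $F_\Gamma(u)$. Thus \eqref{lmt} is \eqref{G} with $b=0$, and Theorem \ref{main2} follows from Proposition \ref{avg}.

If $\phi$ solves \eqref{lmt}, then $e^{-it\mu/\ep^2}\phi$ solves \eqref{G} with $b=\mu/\ep^2$, by \eqref{equiv}. Given $R$ and $\eta$, take $\cN$ and $\Omega$ from Proposition \ref{key} with $D=0$. Since $\cN$ is finite, \eqref{Gam} implies \eqref{nonres} for all sufficiently small $\ep$. Proposition \ref{key} then gives global existence, scattering, the uniform bounds, and
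\[
\sup_{t\in\R}\|e^{it\mu/\ep^2}\psi^\ep(t)-\phi(t)\|_{L^2}\le\eta .
\]
As $\eta$ is arbitrary, this is \eqref{conv} for $s=0$. Interpolation with the uniform bound in $X\subset H^k$ gives all $s<k$. \qed

\subsection{Proof of Theorem \ref{main1}}

Equation \eqref{imp} is \eqref{ep} for family (a) with $\tau=\Lambda\ep^2$. Condition \eqref{range} becomes
\begin{equation}\label{range2}
\Lambda_0\ep^2\le|\tau|\le\Lambda_0^{-1}.
\end{equation}
We must show that no value of $\tau$ in this range is exceptional. The difficulty is that some of the frequencies $n\cdot\mu(\tau)/\ep^2$ may be neither small nor large. We handle them by choosing the averaging group according to the size of $\tau$.

Let $\tau_1=(4\|f\|_{L^\infty})^{-1}$. In each sector the eigenvalues of $\cH_0$ are simple and at distance $1$ from each other. So for complex $\tau$ with $|\tau|\le\tau_1$, the circle of radius $\frac12$ about $\mu_p(0)$ lies in the resolvent set of the sector operator and encloses exactly one eigenvalue. Hence $\mu_p(\tau)=\sum_{l\ge0}\mu_p^{(l)}\tau^l$ is holomorphic in this disc, and $|\mu_p(\tau)-\mu_p(0)|\le\frac12$. By Cauchy's estimates,
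\begin{equation}\label{taylor}
\sup_{p\in I}\Big|\mu_p(\tau)-\sum_{l=0}^r\mu_p^{(l)}\tau^l\Big|\le C_r|\tau|^{r+1}\qquad(|\tau|\le\tau_1/2).
\end{equation}
For $r\in\{1,2,\dots\}\cup\{\infty\}$ set
\[
\Gamma_r=\{n\in\Z^{(I)}:n\cdot\mu^{(l)}=0\text{ for all integers }0\le l\le r\}.
\]
By Lemma \ref{weight}, $w\perp\Gamma_r$ for every such $r$. If $r<\infty$ and $n\notin\Gamma_r$, then $n\cdot\mu(\tau)$ vanishes at $0$ to order at most $r$. So there is $c=c(n,r)>0$ with
\begin{equation}\label{order}
|n\cdot\mu(\tau)|\ge c|\tau|^r\qquad(|\tau|\le c).
\end{equation}

From now on $\tau$ is real, $|\tau|\le\tau_1/2$, and $b=\mu(\tau)/\ep^2$. By Lemma \ref{norms}, the sequence $(\lambda_p)$ and the constant $C_0$ can be chosen independently of $\tau$. In particular $\|\psi_0\|_X\le R'$, where $R'$ is independent of $\tau$. Let $\cN(D)$ and $\Omega(D)$ be given by Proposition \ref{key} for $R'$, $D$ and $\eta=1$. They are independent of $\tau$, $\ep$ and $\Gamma$. For $r\ge1$ consider the following assertion.

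\medskip
\noindent$(*_r)$\quad There exist $c_r,\Lambda_r>0$ such that the conclusion of Theorem \ref{main1} holds, with a uniform constant $C$, whenever $|\tau|\le c_r$ and $|\tau|^r\ge\Lambda_r\ep^2$.
\medskip

We first prove $(*_r)$ for one large value of $r$. The pair $(b,\Gamma_\infty)$ is $0$-coercive. Since $\cN(0)$ is finite, there is $r\ge1$ such that no element of $\cN(0)\setminus\Gamma_\infty$ belongs to $\Gamma_r$. By \eqref{order}, for these elements and small $\tau$ we have $|n\cdot b|\ge c|\tau|^r/\ep^2$. This exceeds $\Omega(0)$ if $|\tau|^r/\ep^2$ is large enough. Proposition \ref{key} gives $(*_r)$.

Next we show that $(*_{r+1})$ implies $(*_r)$ for $r\ge1$. We take $c_r\le c_{r+1}$, so it remains to consider the case $|\tau|^{r+1}<\Lambda_{r+1}\ep^2$. Decompose
\[
b=\nu+\delta,\qquad\nu=\frac1{\ep^2}\sum_{l=0}^r\mu^{(l)}\tau^l .
\]
Then $\nu\perp\Gamma_r$, and \eqref{taylor} gives $\sup_p|\delta_p|\le D:=C_r\Lambda_{r+1}$. So $(b,\Gamma_r)$ is $D$-coercive, with $D$ independent of $\tau$ and $\ep$. Apply \eqref{order} to the finite set $\cN(D)\setminus\Gamma_r$. It shows that \eqref{nonres} holds with $\Omega(D)$ if $|\tau|$ is small enough and $|\tau|^r/\ep^2$ is large enough. Proposition \ref{key} gives $(*_r)$.

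After finitely many steps we reach $(*_1)$. In view of \eqref{range2}, this is the theorem with $\Lambda_0=\max\{\Lambda_1,c_1^{-1}\}$. \qed

\subsection{Proof of Theorem \ref{main4}}

Now $\cH_0=-\frac12\Delta_x+\frac18|x|^2$ acts on $\R^d$, and \eqref{YZ} still holds. We first construct $U_*$. Decompose $L^2(\R^d)$ into sectors along an orthonormal basis of spherical harmonics. An index $p$ now consists of a harmonic of degree $\ell$ and a radial number $j\ge0$. Put $\lambda_p=2j+\ell+d/2$.

Let $\tilde\mu_p(\tau)$ be the $j$-th eigenvalue of $\cH_0+\tau e^{-\pi|x|^2}$ in the corresponding sector. It is real-analytic in $\tau$, and $\tilde\mu_p(0)=\lambda_p/2$. Let $e_p^0$ be the eigenfunction for $\tau=0$. By Section \ref{Ap}, the distribution of $y=|x|^2/2$ under $|e_p^0|^2dx$ is $\Pi_p(y)\,d\mathsf m(y)$. Here $\Pi_p\in\Q[y]$, and $\mathsf m$ is the probability measure on $(0,\infty)$ proportional to $y^{d/2-1}e^{-y}dy$. Writing $(s)_l=s(s+1)\cdots(s+l-1)$, we have
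\[
\int e^{-2\pi y}y^l\,d\mathsf m=(d/2)_l\,(1+2\pi)^{-l-d/2}.
\]
These numbers are linearly independent over $\Q$, because $\pi$ is transcendental. As in Lemma \ref{weight}, $n\cdot\tilde\mu'(0)=0$ therefore implies $\sum n_p\Pi_p=0$. This in turn gives $n\cdot w=0$, where
\[
w_p=\int y^d\,\Pi_p\,d\mathsf m=2^{-d}\||x|^de_p^0\|_{L^2}^2 .
\]
Since $\int y\,\Pi_p\,d\mathsf m=\lambda_p$, Jensen's inequality gives $w_p\ge\lambda_p^d$. By \eqref{YZ}, $w_p\lesssim\lambda_p^d$. By analyticity we can fix $\tau_*$, outside a countable set, such that
\begin{equation}\label{ref}
n\cdot\tilde\mu(\tau_*)=0\quad\Longrightarrow\quad n\cdot w=0 .
\end{equation}
Put $U_*=\tau_*e^{-\pi|x|^2}$.

Let $U\in C_b^\infty$ and $\cH(\kappa)=\cH_0+U+\kappa(U_*-U)$. This is a self-adjoint holomorphic family of type (A) with compact resolvent. By Rellich's theorem \cite[Theorem VII.3.9]{Kato}, it has real-analytic eigenvalues $\mu_p(\kappa)$, $\kappa\in\R$, with a complete orthonormal system of real-analytic eigenfunctions. We label them so that $\mu_p(1)=\tilde\mu_p(\tau_*)$.

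We have $|\mu_p'(\kappa)|\le\|U_*-U\|_{L^\infty}$ and $|\tilde\mu_p(\tau_*)-\lambda_p/2|\le|\tau_*|$. So for each $\kappa$, $\mu_p(\kappa)+c\simeq\lambda_p$ when $c$ is large. Multiplication by a function in $C_b^\infty$ is bounded on every $\Sigma_x^l$. Hence the proof of Lemma \ref{norms} gives \eqref{B} with $a=1$ and $k=d$. If $n\cdot\mu(\kappa)$ vanishes identically, then evaluation at $\kappa=1$ and \eqref{ref} give $n\cdot w=0$. The argument of Section \ref{23} now applies, with $\kappa$ in place of $\tau$. \qed

\section{Appendix}\label{Ap}

We collect the facts about $\cH_0$ that were used above. Let $y=|x|^2/2$, and let $\mathrm L_j^{(s)}$ be the Laguerre polynomials. Their coefficients are rational when $s$ is rational. On $\R^d$, the eigenfunctions of $\cH_0$ are multiples of
\[
y^{\ell/2}\,\mathrm L_j^{(\ell+d/2-1)}(y)\,e^{-y/2}
\]
times a spherical harmonic of degree $\ell$. The eigenvalue is $\frac12(2j+\ell+\frac d2)$. After normalization, the distribution of $y$ is $\Pi_p\,d\mathsf m$, where
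\[
\Pi_p(y)=\frac{j!}{(d/2)_{j+\ell}}\,y^\ell\,\mathrm L_j^{(\ell+d/2-1)}(y)^2\in\Q[y].
\]
By the virial theorem, its mean is $2j+\ell+d/2$.

Now let $d=2$ and $\ell=|m|$, so that $d\mathsf m=e^{-y}dy$. Write $e_j=e_{j,m}(0)$ and $N=2j+|m|+1$. With the standard choice of signs, the Laguerre recurrence reads
\[
ye_j=-s_{j+1}e_{j+1}+Ne_j-s_je_{j-1},\qquad s_j^2=j(j+|m|)=\frac{(N-1)^2-m^2}4 .
\]
It follows that
\begin{equation}\label{mom}
\begin{split}
\int_0^\infty y^2\Pi_pe^{-y}dy&=N^2+s_j^2+s_{j+1}^2=\tfrac12(3N^2-m^2+1),\\
\int_0^\infty y^3\Pi_pe^{-y}dy&=N^3+(3N+2)s_{j+1}^2+(3N-2)s_j^2=\tfrac12N(5N^2-3m^2+7).
\end{split}
\end{equation}

The components of $y^2e_j$ along $e_{j+1},e_{j-1},e_{j+2},e_{j-2}$ are, respectively,
\[
-2(N+1)s_{j+1},\qquad-2(N-1)s_j,\qquad s_{j+1}s_{j+2},\qquad s_js_{j-1}.
\]
Consecutive eigenvalues in the sector differ by $1$. So the second-order Rayleigh--Schr\"odinger coefficient for the perturbation $y^2$ is
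\begin{align*}
&-4(N+1)^2s_{j+1}^2+4(N-1)^2s_j^2-\tfrac12s_{j+1}^2s_{j+2}^2+\tfrac12s_j^2s_{j-1}^2\\
&\qquad=-4N(2N^2+2-m^2)-\tfrac12N(N^2+3-m^2)=-\tfrac12N(17N^2-9m^2+19).
\end{align*}
Since $|x|^4=4y^2$, in case (c) we obtain, for fixed $p$ and $\tau\to+0$,
\begin{equation}\label{RS}
\mu_p(\tau)=\tfrac12N+2(3N^2-m^2+1)\tau-8N(17N^2-9m^2+19)\tau^2+O(\tau^3).
\end{equation}
To justify \eqref{RS}, note that the second-order Rayleigh--Schr\"odinger approximation of the eigenfunction is a finite combination of the $e_{j'}$, and that its residual is $O(\tau^3)$. Hence some eigenvalue in the sector has this expansion. By the min-max principle,
\[
\mu_{j',m}(0)\le\mu_{j',m}(\tau)\le\mu_{j',m}(0)+O_{j',m}(\tau)
\]
for every $j'$. So for small $\tau$ that eigenvalue must be $\mu_{j,m}(\tau)$.

\begin{lemma}\label{adm}
The function $e^{-\pi|x|^2}$ is admissible. If $f\ne0$ is a real radial Schwartz function on $\R^2$, then $f(\cdot/\ell)$ is admissible for all but countably many $\ell>0$.
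\end{lemma}

\begin{proof}
For the Gaussian, the numbers \eqref{moments} are $\pi\,l!\,(\pi+\frac12)^{-l-1}$. They are independent over $\Q$ because $\pi$ is transcendental.

In general write $f(x)=\tilde f(y)$ and $\Phi(t)=\int_0^\infty\tilde f(y)e^{-ty}dy$. For $0\ne\Pi=\sum c_ly^l\in\Q[y]$ and $t=\ell^2$,
\[
\int_{\R^2}f(x/\ell)\Pi(y)e^{-y}\,dx=2\pi t\sum_lc_l(-t)^l\Phi^{(l)}(t).
\]
The right side is analytic in $t>0$. Suppose that it vanishes identically. Then $s\mapsto\Phi(e^s)$ solves a nontrivial linear differential equation with constant coefficients. This function is bounded on $\R$ and tends to $0$ as $s\to+\infty$, so it is zero. Hence $f=0$, a contradiction. Thus each of the countably many polynomials $\Pi$ excludes only countably many values of $\ell$.
\end{proof}

\end{document}
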